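\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[top=1in,bottom=1.25in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bh}{\mathbf h}
\newcommand{\bff}{\mathbf f}
\newcommand{\bd}{\mathbf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
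\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\V}{\mathscr V}
\newcommand{\T}{\mathscr T}
\newcommand{\load}{\mathbf 1_{[0,t_0]}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[FSI with perfectly elastic layers]{Global well-posedness in fluid-structure interaction: perfectly elastic layers and their plate limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous incompressible fluid beneath an elastic layer of thickness $\eps$. The layer obeys the Lam\'e system without damping, and the fluid domain moves with it. In two dimensions we show that for arbitrarily large smooth loads, and all sufficiently small $\eps$, the system started from rest has a unique strong solution for all time. The layer stays uniformly away from the bottom and the fluid comes to rest. The deformation of the interface need not be small.

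In two and three dimensions we show that thin layers have strong solutions for as long as the fluid--plate system has a smooth one, and that the difference is of order $\eps$. This derives the moving-boundary model of a perfectly elastic plate from linear elasticity.
\end{abstract}

\maketitle

\section{Introduction}

An elastic wall in contact with a viscous fluid is usually described in one of two ways.
\begin{itemize}
\item \textbf{Bulk solids.} The wall has the same dimension as the fluid and obeys the equations of elastodynamics. Its energy controls the interface only in $H^{1/2}$, which does not even give continuity.
\item \textbf{Plates and shells.} The wall is a hypersurface that moves in one prescribed direction and obeys a fourth-order equation. Its energy controls the interface in $H^2$.
\end{itemize}
The two theories are at very different stages. For perfectly elastic shells, Breit, Mensah, Schwarzacher and Su \cite{BMSS} recently obtained local strong solutions in three dimensions. In two dimensions their solutions persist, for large data, until self-intersection. For bulk solids, the strong solutions in the literature are local in time or small.

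This leaves two questions. Is the plate model, with its moving fluid domain and purely transverse motion, really the limit of a thin elastic body? And can viscosity alone keep a perfectly elastic bulk solid regular for all time when the deformation is large? We answer both for a thin linearly elastic layer on top of a periodic channel, the second in two dimensions.

\subsection{Bibliographical review}

\textbf{Plates and shells.} Weak solutions without structural damping were constructed in \cite{Gr,LR}. Grandmont and Hillairet \cite{GH} proved global regularity and absence of contact for a visco-elastic beam. Schwarzacher and Su \cite{SS} removed the damping, up to the time of contact, by estimating the time-differentiated system. This method was carried over to shells and to three dimensions in \cite{BMSS}. Liu \cite{Liu} has since shown, by means of an elliptic multiplier, that the undamped beam does not touch the bottom in finite time.

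\textbf{Bulk solids.} The local theory starts with Coutand and Shkoller \cite{CS1,CS2}; see also \cite{BGT}. Global solutions for small data were obtained with damping in the solid in \cite{IKLT,KO}. Coutand \cite{Co} treated the undamped wave equation near a flat equilibrium. Disser and Luckas \cite{DL} treated the undamped Lam\'e system for small data with the fluid domain frozen. They point out that periodic \emph{pressure waves} may survive forever in the solid. We know of no global strong solution for a bulk solid in which the interface deforms by a large amount.

\textbf{Dimension reduction.} The derivation of plate equations from linear elasticity is classical \cite{Ci}. The derivations with a viscous fluid that we know of, such as \cite{PS,BM}, start from linear problems on fixed domains.

\subsection{The system of PDEs}

Let $n\in\{2,3\}$, $\omega=(\R/\mathbb Z)^{n-1}$ and $H>0$. Points are written $(x,z)\in\omega\times\R$ and vectors $w=(w',w_n)$. At rest the fluid occupies $\Omega=\omega\times(0,H)$ and the solid occupies $\omega\times(H,H+\eps)$. Let $\bd$ be the displacement of the solid and $g(t,x)=\bd(t,x,H)$. At time $t$ the fluid fills the region $\Omega_t$ between $\{z=0\}$ and the surface parametrised by $Y(t,x)=(x,H)+g(t,x)$. Its velocity and pressure satisfy
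\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=\Div\mathbb T+\bff,\qquad \Div u=0\quad\text{in }\Omega_t,\qquad u|_{z=0}=0,
\end{equation}
where $\mathbb T=\nabla u+\nabla u^\top-pI$. With $\sigma(\bd)=\mu(\nabla\bd+\nabla\bd^\top)+\lambda(\Div\bd)I$, where $\mu>0$ and $\lambda\ge0$, the layer satisfies
\begin{equation}\label{Lame}
\left\{\begin{aligned}
&\eps^{-1}\partial_t^2\bd-\eps^{-3}\Div\sigma(\bd)=\eps^{-1}(f_se_n+\mathbf r)&&\text{in }\omega\times(H,H+\eps),\\
&\sigma(\bd)e_n=0&&\text{on }\{z=H+\eps\},\\
&\partial_t\bd=u\circ Y,\qquad \eps^{-3}\sigma(\bd)e_n=(\mathbb T\circ Y)\mathbf N&&\text{on }\{z=H\}.
\end{aligned}\right.
\end{equation}
Here $\mathbf N$ is the upward normal of the interface multiplied by its area element. The powers of $\eps$ keep the mass per unit area and the bending stiffness fixed. We prevent the layer from sliding as a whole by requiring $\int\bd'=0$. The uniform horizontal force $\mathbf r(t)$ is the corresponding reaction.

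The loads $\bff(t,x,z)$ and $f_s(t,x)$ are smooth, have compact support, and vanish for $t\notin[0,t_0]$. Their size is arbitrary. The system is at rest for $t\le0$.

In the \emph{fluid--plate system}, \eqref{NS} holds with $g=\eta e_n$, and \eqref{Lame} is replaced by
\begin{equation}\label{plate}
\partial_t^2\eta+\kappa\Delta^2\eta=f_s-e_n\cdot(\mathbb T\circ Y)\mathbf N,\qquad u\circ Y=\partial_t\eta\,e_n,\qquad
\kappa=\frac{\mu(\lambda+\mu)}{3(\lambda+2\mu)}.
\end{equation}
This is the model of \cite{BMSS} in a flat geometry. Our results can be summarised as follows; the precise statements are Theorems \ref{thm:limit} and \ref{thm:2D}.

\begin{theorem}
\begin{enumerate}[label={\rm(\alph*)}]
\item \emph{(Plate limit, $n=2,3$.)} Suppose that the fluid--plate system has a smooth solution on $[0,T]$. Then for small $\eps$ the system \eqref{NS}--\eqref{Lame} has a unique strong solution on $[0,T]$. It differs from the plate solution by $O(\eps)$.
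\item \emph{(Global strong solution, $n=2$.)} For all loads and all sufficiently small $\eps$, the system \eqref{NS}--\eqref{Lame} has a unique strong solution on $[0,\infty)$. The layer keeps a fixed distance from the bottom. The convergence as $\eps\to0$ is uniform on $[0,\infty)$.
\end{enumerate}
\end{theorem}

The admissible thickness depends on the loads. The solid is linearly elastic, as in \cite{CS1,BGT} and in the plate model itself. We do not treat general initial data for the layer, which would excite fast vibrations; see however Remark \ref{rem:data}.

\subsection{Strategy of the proof}
\begin{enumerate}[label=\arabic*)]
\item We differentiate in time, as in \cite{SS,BMSS}, and in the horizontal variables. The layer then enters only through its energy and the $H^{1/2}$-norm of its trace, and both are controlled uniformly in $\eps$. Proposition \ref{prop:main} bounds high derivatives in terms of a quantity $\cM$ of lower order. The bound depends neither on $\eps$ nor on the length of the time interval.
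\item Independence of time is the main difficulty, because the layer carries pressure waves that never decay. They enter the pressure through a spatial constant of size $\eps^2$, which multiplies the highest derivatives of the interface. We show that these derivatives are square integrable in time, although the motion inside the solid need not be. At high time frequencies this follows from viscosity, and at low time frequencies from coercivity of the elastic energy (Lemma \ref{lem:filter}).
\item Comparison with the plate solution bounds $\cM$ on finite intervals. At late times the energy is small, and interpolation bounds $\cM$. Solutions are constructed by letting the geometry lag behind by a short time, which makes the problem linear.
\item In two dimensions we need a beam solution that is smooth, stays uniformly away from the bottom, and decays. Section \ref{sec:beam} proves this in full. Global regularity and absence of contact in finite time are due to \cite{SS,BMSS,Liu}. Our argument requires them with loads, to all orders, and with constants independent of time.
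\end{enumerate}

\section{Preliminaries \& main results}

\subsection{Conventions}
The density and viscosity of the fluid have been set to one; only their positivity matters. We write $\|\cdot\|$ for the $L^2$-norm in space and $\|\cdot\|_\infty$ for the $L^\infty$-norm. All unknowns vanish for $t\le0$. The operator $Z^\alpha$ is a product of $|\alpha|$ derivatives from $\partial_t,\partial_{x_1},\dots,\partial_{x_{n-1}}$. We fix an integer $K\ge8$ and put $N=2K$. Constants in $\lesssim$ never depend on $\eps\in(0,1]$. The letter $\theta$ denotes a positive number that may be chosen arbitrarily small.

\subsection{The rescaled layer}
Let $\Sigma=\omega\times(0,1)$ and write $\bd(x,H+\eps s)=(\eps\xi',\xi_n)(x,s)$. Let $e(\xi)$ be the symmetric gradient in $(x,s)$. For $i,j<n$ put $e^\eps_{ij}=e_{ij}$, $e^\eps_{in}=e^\eps_{ni}=\eps^{-1}e_{in}$ and $e^\eps_{nn}=\eps^{-2}e_{nn}$. The mass and stiffness forms and the trace become
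\begin{gather*}
m(\xi,\psi)=\int_\Sigma\eps^2\xi'\cdot\psi'+\xi_n\psi_n,\qquad
a(\xi,\psi)=\int_\Sigma2\mu\,e^\eps(\xi):e^\eps(\psi)+\lambda\tr e^\eps(\xi)\tr e^\eps(\psi),\\
g=\gamma\xi:=(\eps\xi',\xi_n)|_{s=0}.
\end{gather*}
We abbreviate $a(\xi)=a(\xi,\xi)$ and $m(\xi)=m(\xi,\xi)$. Let $\V=\{\xi\in H^1(\Sigma;\R^n):\int_\Sigma\xi'=0\}$, with norm $\|\xi\|_\V^2=a(\xi)+m(\xi)$. The only periodic rigid motions are translations. Korn's inequality in $\Sigma$ therefore gives
\begin{equation}\label{korn}
\|\xi'\|_{H^1}+\|\nabla\xi_n\|+\eps^{-1}\|\partial_s\xi'+\nabla_x\xi_n\|+\eps^{-2}\|\partial_s\xi_n\|\lesssim a(\xi)^{1/2},
\end{equation}
and hence
\begin{equation}\label{trace}
\|g\|_{H^{1/2}}\lesssim\|\xi\|_\V,\qquad \|g'\|_{H^{1/2}}\lesssim\eps\,a(\xi)^{1/2},\qquad
\Big|m(\xi,e_n)-\int_\omega g_n\Big|\lesssim\eps^2a(\xi)^{1/2}.
\end{equation}
Let $\V_0\subset\V$ consist of the functions with zero mean in $x$. On $\V_0$ we have $m\le C_0a$, with $C_0$ independent of $\eps$.

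\begin{lemma}\label{lem:filter}
Suppose that $\xi(t)\in\V_0$ and $m(\partial_t^2\xi,\psi)+a(\xi,\psi)=\langle r,\psi\rangle$ for all $\psi\in\V_0$ and $t\in[t_1,t_2]$. Then, with a constant independent of $t_1$ and $t_2$,
\[
\int_{t_1}^{t_2}\|\gamma\xi\|_{H^{1/2}}^2\lesssim\sup_{[t_1,t_2]}\big(m(\partial_t\xi)+a(\xi)\big)+\int_{t_1}^{t_2}\big(\|\gamma\partial_t\xi\|_{H^{1/2}}^2+\|r\|_{\V_0^*}^2\big).
\]
\end{lemma}

\begin{proof}
On intervals of length at most two this follows from \eqref{trace}. Otherwise, multiply $\xi$ by a cut-off in time that equals one on $[t_1+1,t_2-1]$. The additional terms in $r$ and in $\gamma\partial_t\xi$ live on two unit intervals and are bounded by the supremum. We may thus assume that $\xi$ has compact support in time, and take the Fourier transform, with dual variable $k$.

If $k^2\le1/(2C_0)$, then $a-k^2m\ge a/2$ on $\V_0$, and so $\|\gamma\hat\xi\|_{H^{1/2}}\lesssim\|\hat r\|_{\V_0^*}$. For all other $k$ we have $\|\gamma\hat\xi\|_{H^{1/2}}\lesssim\|k\gamma\hat\xi\|_{H^{1/2}}$. Plancherel's theorem concludes the proof.
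\end{proof}

\subsection{Transformation to a fixed domain}
Following \cite{La,MR}, we extend $g$ with a gain of half a derivative. For a parameter $\delta>0$ put
\[
\cP g(x,z)=\frac zH\,e^{-\delta(H-z)|D_x|}g(x),\qquad\Psi=\mathrm{id}+\cP g .
\]
Then $\cP$ maps $H^{k-1/2}(\omega)$ to $H^k(\Omega)$, $L^\infty$ to $L^\infty$, and $H^{k+3/2}(\omega)$ to $C^k(\overline\Omega)$. The Poisson kernel is positive, so for $g=\eta e_n$ we have
\begin{equation}\label{delta}
\partial_z\Psi_n\ge H^{-1}\min(H+\eta)-\delta\big\||D_x|\eta\big\|_\infty .
\end{equation}
Put
\begin{gather*}
J=\det\nabla\Psi,\qquad\bB=\cof\nabla\Psi,\qquad\bA G=J^{-1}(G\bB^\top+\bB G^\top)\bB,\\
\T=\{(\phi,\psi)\in H^1(\Omega;\R^n)\times\V:\ \phi|_{z=0}=0,\ \phi|_{z=H}=\gamma\psi\}.
\end{gather*}
For $v=u\circ\Psi$ and $q=p\circ\Psi$, the system \eqref{NS}--\eqref{Lame} takes the following form. We have $(v,\partial_t\xi)\in\T$ and $\bB:\nabla v=0$, and for all $(\phi,\psi)\in\T$
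\begin{equation}\label{weak}
\int_\Omega(J\partial_tv+\bh)\cdot\phi+(\bA\nabla v-q\bB):\nabla\phi+m(\partial_t^2\xi,\psi)+a(\xi,\psi)=m(f_se_n,\psi),
\end{equation}
where $\bh=\nabla v\,\bB^\top(v-\partial_t\Psi)-J\bff\circ\Psi$.

A family of maps $\Psi$ is \emph{admissible} if it lies in a $C^1$-compact set of diffeomorphisms of $\overline\Omega$ onto their images. For instance, the conditions
\begin{equation}\label{adm}
\|g\|_{H^4}\le M,\qquad\partial_z\Psi_n\ge1/M,\qquad\|\cP g'\|_{W^{1,\infty}}\le\theta_0(M)
\end{equation}
define an admissible family when $\theta_0(M)$ is small. Indeed, $\Psi$ is then a small Lipschitz perturbation of the bi-Lipschitz map $(x,z)\mapsto(x,\Psi_n)$. Two facts hold uniformly on an admissible family:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\int_\Omega\bA\nabla v:\nabla v\gtrsim\|v\|_{H^1}^2$ whenever $v|_{z=0}=0$.
\item\label{P2} For $r\in L^2(\Omega)$ and $k=\int_\Omega r$ there is $\phi$, depending linearly on $r$, with $(\phi,ke_n)\in\T$, $\bB:\nabla\phi=r$ and $\|\phi\|_{H^1}\lesssim\|r\|$.
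\end{enumerate}
The first is Korn's inequality in $\Psi(\Omega)$. For the second, note that every $(\phi,ke_n)\in\T$ satisfies
\begin{equation}\label{flux}
\int_\Omega\bB:\nabla\phi=k\int_\omega\det(I+\nabla g')=k .
\end{equation}
So we may subtract $kze_n/H$ and apply the Bogovskij operator of $\Psi(\Omega)$. Both facts are stable under small $C^1$-perturbations of $\Psi$, which gives the uniformity.

We shall use the quantities
\begin{gather*}
\cE_k=\sum_{|\alpha|\le k}\big(\|Z^\alpha v\|^2+m(Z^\alpha\partial_t\xi)+a(Z^\alpha\xi)\big),\\
\cD_k=\sum_{|\alpha|\le k}\|Z^\alpha v\|_{H^1}^2,\qquad
\cG_k=\sum_{1\le|\alpha|\le k}\|Z^\alpha g\|_{H^{1/2}}^2 .
\end{gather*}
By \eqref{trace} we have $\cG_k\lesssim\cE_k$.

\subsection{The main results}

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a solution $(v,q,\xi)$ of \eqref{weak} such that every $\Psi(t)$ is a diffeomorphism, $\sup\cE_N+\int_0^T\cD_N<\infty$, and $Z^\alpha(v,q)\in L^\infty(0,T;H^2\times H^1)$ for $|\alpha|\le N-4$.
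\end{definition}

The Lam\'e system then yields $\xi\in L^\infty(0,T;H^2(\Sigma))$, so that \eqref{NS}--\eqref{Lame} hold almost everywhere.

A \emph{smooth plate solution} is a solution $(\eta,u^0,p^0)$ of \eqref{NS}, \eqref{plate} with $H+\eta>0$ that is $C^\infty$ up to the boundary. A solution on $[0,\infty)$ is called \emph{decaying} if $\inf(H+\eta)>0$ and the spatial $L^\infty$-norm of every derivative of $(\eta,u^0,p^0)$, including that of order zero, belongs to $L^2\cap L^\infty(0,\infty)$. Given such a solution, we fix $\delta$ so that the right-hand side of \eqref{delta} is bounded away from zero. We put
\[
\Psi^0=\mathrm{id}+\cP(\eta e_n),\qquad v^0=u^0\circ\Psi^0,\qquad q^0=p^0\circ\Psi^0 .
\]

\begin{theorem}\label{thm:limit}
Let $n\in\{2,3\}$. Consider a smooth plate solution on $I=[0,T]$, or a decaying one on $I=[0,\infty)$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ the system \eqref{NS}--\eqref{Lame} has a unique strong solution on $I$. It satisfies
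\[
\sup_I\cE_N+\int_I(\cD_N+\cG_N)\le C,\qquad H+g_n\ge1/C .
\]
For every bounded interval $[0,T_1]\subset I$ we have
\begin{equation}\label{rate}
\sup_{[0,T_1]}\big(\|v-v^0\|+\|g-\eta e_n\|_{H^{1/2}}\big)+\|v-v^0\|_{L^2(0,T_1;H^1)}\le C(T_1)\,\eps .
\end{equation}
Moreover,
\begin{equation}\label{unif}
\sup_I\big(\|v-v^0\|_{W^{1,\infty}}+\|q-q^0\|_\infty+\|g-\eta e_n\|_{W^{1,\infty}}\big)\to0\qquad\text{as }\eps\to0 .
\end{equation}
If $I=[0,\infty)$, then $v$ and $g_n$ tend to zero in $W^{1,\infty}$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:2D}
Let $n=2$. For all loads there is a decaying plate solution. Consequently, Theorem \ref{thm:limit} holds with $I=[0,\infty)$ for all loads.
\end{theorem}

\begin{remark}\label{rem:data}
Every smooth motion of the unforced fluid--beam system is reached by some load. Indeed, in the variables of Section \ref{sec:reg} the kinematic constraints are linear. We can therefore extend the motion backwards in time, cut it off to the state of rest, and take the residuals as loads. So each such motion, however large, is followed for all time by a global solution of the unforced Navier--Stokes--Lam\'e system.
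\end{remark}

\section{Estimates independent of thickness and time}

\subsection{The linear problem}
Let $\Psi(t)$, $t\le T<\infty$, be a given admissible family with $\partial_t\Psi$ bounded in $W^{1,\infty}$. We consider the problem of finding $(v,\partial_t\xi)\in\T$ and $q$ with $\bB:\nabla v=G$ and
\begin{equation}\label{lin}
\int_\Omega J\partial_tv\cdot\phi+(\bA\nabla v-q\bB):\nabla\phi+m(\partial_t^2\xi,\psi)+a(\xi,\psi)=\int_\Omega F_0\cdot\phi+F_1:\nabla\phi+\langle R,\psi\rangle
\end{equation}
for all $(\phi,\psi)\in\T$. The data vanish for $t\le0$. Put $\Pi=\int_0^tq$ and
\[
\mathcal Z=\|v\|^2+m(\partial_t\xi)+\|\xi\|_\V^2+\|\Pi\|^2 .
\]

\begin{lemma}\label{lem:lin}
\begin{enumerate}[label={\rm(\alph*)}]
\item For all large $\Lambda$, a solution that is $C^1$ in time satisfies
\begin{multline}\label{linest}
\sup_{t\le T}e^{-\Lambda t}\mathcal Z+\int_0^Te^{-\Lambda t}\big(\Lambda\mathcal Z+\|v\|_{H^1}^2\big)\\
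\lesssim\int_0^Te^{-\Lambda t}\Big(\|F_1\|^2+\Lambda^{-1}\big(\|F_0\|^2+\|\partial_tG\|^2+\|\partial_tR\|_{\V^*}^2\big)\Big).
\end{multline}
\item Suppose that $\Psi$ is smooth and that all derivatives $Z^\alpha$ of the data are continuous in time with values in $L^2$, respectively $\V^*$. Then there is a unique solution such that all $Z^\alpha(v,q,\xi)$ are continuous with values in $H^1\times L^2\times\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Functions with $w(0)=0$ satisfy
\begin{equation}\label{hardy}
\sup e^{-\Lambda t}\|w\|^2+\Lambda\int_0^Te^{-\Lambda t}\|w\|^2\lesssim\Lambda^{-1}\int_0^Te^{-\Lambda t}\|\partial_tw\|^2 .
\end{equation}
Test \eqref{lin} with $e^{-\Lambda t}(v,\partial_t\xi)$ and write
\[
\int_\Omega qG+\langle R,\partial_t\xi\rangle=\ddt\Big(\int_\Omega\Pi G+\langle R,\xi\rangle\Big)-\int_\Omega\Pi\,\partial_tG-\langle\partial_tR,\xi\rangle .
\]
Use \ref{P1}, and apply \eqref{hardy} to $G$, to $R$, and to $\xi$ in the norm $m^{1/2}$. This bounds all terms on the left of \eqref{linest}, except those containing $\Pi$, by $C_\theta$ times the right side plus $\theta$ times the left side.

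To estimate $\Pi$, fix $t$ and take the test pair of \ref{P2} at time $t$ with $r=\Pi(t)$. Integrate \eqref{lin} over $(0,t)$, integrating by parts in the inertial and pressure terms. Since $a(\cdot,e_n)=0$, we obtain
\[
\|\Pi(t)\|\lesssim\|v(t)\|+m(\partial_t\xi(t))^{1/2}+\int_0^t\big(\|v\|_{H^1}+\|\Pi\|+\|F_0\|+\|F_1\|+\|R\|_{\V^*}\big).
\]
Apply \eqref{hardy} to the last integral. Then \eqref{linest} follows for $\theta$ small and $\Lambda$ large.

(b) Choose increasing finite-dimensional spaces $L_j\subset L^2(\Omega)$ and $\T_j\subset\T$ with dense unions. Let $\T_j$ contain the test pairs that \ref{P2} assigns to $L_j$ at the times of a fixed fine partition of $[0,T]$. Then for each $t$ and $r\in L_j$ there is $(\phi,ke_n)\in\T_j$ with $\int r\,\bB:\nabla\phi\ge\frac12\|r\|^2$ and $\|\phi\|_{H^1}\lesssim\|r\|$.

Consider the Galerkin system with $(v,\partial_t\xi)\in\T_j$ and $q\in L_j$, in which the constraint is tested with $L_j$. The constraint matrix has full rank. After differentiating the constraint and eliminating $q$ we obtain a linear ODE. Its solution satisfies \eqref{linest}, by the same proof.

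Now apply \eqref{linest} to $\partial_t^i(v,q,\xi)$. Apart from terms of lower order, the commutators contribute $\partial_t^iv$ to $F_0$, the integrated pressure $\partial_t^{i-1}q$ to $F_1$, and $\nabla\partial_t^iv$ to $\partial_tG$. These are absorbed for large $\Lambda$. By induction all time derivatives are bounded independently of $j$, and we can pass to the limit.

A difference quotient in $x$ of the solution solves \eqref{lin} with data whose time derivatives are already bounded. Induction on the number of $x$-derivatives gives the regularity. Uniqueness follows from (a).
\end{proof}

\subsection{The delayed problem}
Let $\varrho_\tau(t,x)\ge0$ be a smooth kernel of integral one, supported in $\{\tau\le t\le2\tau\}$. We write $\bar w=\varrho_\tau*w$, also for functions of $t$ alone. The \emph{delayed problem} is \eqref{weak} with
\[
\Psi=\mathrm{id}+\cP\bar g,\qquad\bh=\nabla\bar v\,\bB^\top(\bar v-\partial_t\Psi)-J\bff\circ\Psi .
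\]
Its coefficients up to time $t+\tau$ depend only on the solution up to time $t$. By Lemma \ref{lem:lin} it can be solved step by step, with all $Z^\alpha$-derivatives continuous, as long as $\Psi$ stays admissible. The original problem corresponds to $\bar w=w$.

For both problems we split off the part of the pressure that is due to pressure waves:
\begin{equation}\label{c}
q=q^\circ+c,\qquad c(t)=m(\partial_t^2\xi,e_n)-\int_\omega\partial_t^2g_n .
\end{equation}
By \eqref{trace},
\begin{equation}\label{csmall}
|\partial_t^jc|^2\lesssim\eps^4\cE_N\qquad(j\le N-2).
\end{equation}
By \eqref{flux}, testing with $(\phi,ke_n)\in\T$ gives an equation that contains fluid quantities only:
\begin{equation}\label{qcirc}
\int_\Omega q^\circ\bB:\nabla\phi=\int_\Omega(J\partial_tv+\bh)\cdot\phi+\bA\nabla v:\nabla\phi+k\int_\omega\big(\partial_tv_n|_{z=H}-f_s\big).
\end{equation}

In the interior we have $\Div(\bA\nabla v)-\bB\nabla q^\circ=J\partial_tv+\bh$. Put $\mathbf b=\bB e_n$. The interior equation and the $z$-derivative of the constraint express
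\begin{equation}\label{normal}
J^{-1}\big(|\mathbf b|^2I+\mathbf b\otimes\mathbf b\big)\partial_z^2v-\mathbf b\,\partial_zq^\circ\qquad\text{and}\qquad\mathbf b\cdot\partial_z^2v
\end{equation}
linearly in terms of $\nabla v$, $\nabla\nabla_xv$, $\nabla_xq^\circ$, $\partial_tv$ and $\bh$. This algebraic system for $(\partial_z^2v,\partial_zq^\circ)$ is uniformly invertible. In particular, the solutions of the delayed problem have $Z^\alpha(v,q)\in H^2\times H^1$ for all $\alpha$.

We define
\begin{gather*}
b(t)=\sum_{1\le|\alpha|\le K}\|Z^\alpha\cP g\|_{W^{1,\infty}}^2+\sum_{|\alpha|\le K}\big(\|Z^\alpha v\|_{W^{1,\infty}}^2+\|Z^\alpha q^\circ\|_\infty^2\big),\\
\cM_T=\sup_{t\le T}\Big(b+\|g\|+\big\|(1+\partial_z\cP g_n)^{-1}\big\|_\infty\Big)+\int_0^Tb,\qquad
X(t)=1+\sup_{[0,t]}\cE_N+\int_0^t\cD_N .
\end{gather*}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
For every $M$ there are $\eps_1,C_*>0$, independent of $\tau$ and $T$, with the following property. If $\eps\le\eps_1$ and a solution of the delayed problem satisfies $\cM_T\le M$ and $X(T)\le1/\eps$, then
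\begin{equation}\label{bound}
X(T)+\sup_{[0,T]}\cD_{N-1}+\int_0^T\cG_N\le C_* .
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $M$. By \eqref{trace} we have $\|\cP g'\|_{W^{1,\infty}}\lesssim\eps^{1/2}$. So \eqref{adm} holds for small $\eps$, with a multiple of $M$, for $g$ and hence for its average $\bar g$. Put
\[
\beta=b+\bar b+\load,\qquad\cR=\beta X+\eps^3\,\overline{\cG_N}.
\]
Then $\sup\beta+\int_0^T\beta\lesssim1$. By Jensen's inequality, the norms of $\bar v$ and $\bar g$ are bounded by $\bar b$, $\overline{\cD_k}$ and $\overline{\cG_k}$. Interpolation in $(t,x)$ on $(-\infty,t]\times\omega$, together with $\int_0^t\cD_0\lesssim1$, gives
\begin{equation}\label{Dlow}
\cD_{N-1}(t)+\overline{\cD_{N-1}}(t)\le\theta X(t)+C_\theta .
\end{equation}

\textbf{Step 1: products.} In a product of derivatives of total order at most $N+1$, all factors but one have order at most $K$. For $\bF\in\{J,\bA,\bB\}$ the chain rule therefore gives
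\begin{equation}\label{coef}
\begin{aligned}
\|Z^\alpha\bF\|_\infty^2&\lesssim\beta&&(1\le|\alpha|\le K),\\
\|Z^\alpha\bF\|^2&\lesssim\overline{\cG_N}\lesssim X&&(1\le|\alpha|\le N),\\
\|\partial_t^j\bF\|^2&\lesssim\overline{\cD_{j-1}}&&(1\le j\le N+1).
\end{aligned}
\end{equation}
In the last line we used $\partial_t\Psi=\cP(\bar v|_{z=H})$. Put $G_\alpha=\bB:\nabla Z^\alpha v=-[Z^\alpha,\bB]:\nabla v$. In each term of a commutator we estimate the coefficient in $L^\infty$ if it carries at most $K$ derivatives, and the other factor in $L^\infty$ otherwise. For $|\alpha|\le N$ this yields
\begin{equation}\label{comm}
\|[Z^\alpha,J]\partial_tv\|^2+\|[Z^\alpha,\bA]\nabla v\|^2+\|G_\alpha\|^2\lesssim\beta X,\qquad
\|Z^\alpha\bh\|^2\lesssim\beta\,\overline{\cD_{|\alpha|}}+\beta^2X .
\end{equation}
The factor $\beta^2$ appears because both $\nabla\bar v$ and $\bar v-\partial_t\Psi$ are estimated in $L^\infty$ when the highest derivative falls on $\bB$. By \eqref{Dlow} we have $\|Z^\alpha\bh\|^2\lesssim\beta X$ for $|\alpha|<N$.

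\textbf{Step 2: the pressure.} By \eqref{csmall}, $\|Z^\alpha q\|_\infty^2\lesssim b+\eps^3$ for $|\alpha|\le K$. Apply $Z^\alpha$ to \eqref{weak} and test with the pair that \ref{P2} assigns to $r=Z^\alpha q$. By induction on $|\alpha|$ we get
\begin{equation}\label{q1}
\|Z^\alpha q\|^2\lesssim X\qquad(|\alpha|\le N-1).
\end{equation}
Splitting the commutator as in Step 1, we conclude that
\begin{equation}\label{q2}
\|[Z^\alpha,\bB]q\|^2\lesssim\beta X+(b+\eps^3)\,\overline{\cG_N}\lesssim\cR\qquad(|\alpha|\le N).
\end{equation}

Suppose now that $Z^\alpha=\partial_{x_i}Z^{\alpha'}$ and $|\alpha|\le N$. Moving $\partial_{x_i}$ to the test function gives
\begin{equation}\label{move}
\Big|\int_\Omega Z^\alpha(J\partial_tv+\bh)\cdot\phi\Big|\le\|Z^{\alpha'}(J\partial_tv+\bh)\|\,\|\phi\|_{H^1}\lesssim(\cD_N+\cR)^{1/2}\|\phi\|_{H^1}.
\end{equation}
Since $Z^\alpha q$ has mean zero, its test pair from \ref{P2} vanishes in the solid. Hence
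\begin{equation}\label{q3}
\|Z^\alpha q\|^2\lesssim\cD_N+\cR .
\end{equation}

\textbf{Step 3: integrability of the interface.} Let $Z^\alpha$ consist of $x$-derivatives only, with $1\le|\alpha|\le N$. Then $Z^\alpha\xi\in\V_0$. Test the differentiated equation with $(\cP\gamma\psi,\psi)$, where $\psi\in\V_0$. By \eqref{comm} and \eqref{q2}--\eqref{q3}, the function $Z^\alpha\xi$ satisfies the hypothesis of Lemma \ref{lem:filter} with $\|r\|_{\V_0^*}^2\lesssim\cD_N+\cR$. The terms of $\cG_N$ that contain a time derivative are bounded by $\cD_N$. Therefore $\int_0^t\cG_N\lesssim X(t)+\int_0^t\cR$. For small $\eps$ we absorb the term $\eps^3\overline{\cG_N}$ and obtain
\begin{equation}\label{Gint}
\int_0^t\cG_N\lesssim X(t)+\int_0^t\beta X,\qquad\int_0^t\cR\lesssim\eps^3X(t)+\int_0^t\beta X .
\end{equation}

\textbf{Step 4: the energy.} For $|\alpha|\le N$, test the differentiated equation with $Z^\alpha(v,\partial_t\xi)$. By \eqref{coef}, \eqref{comm}, \eqref{q2} and Young's inequality,
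\begin{multline*}
\frac12\ddt\Big(\int_\Omega J|Z^\alpha v|^2+m(Z^\alpha\partial_t\xi)+a(Z^\alpha\xi)\Big)+\int_\Omega\bA\nabla Z^\alpha v:\nabla Z^\alpha v\\
\le\int_\Omega Z^\alpha q\,G_\alpha+\theta\big(\cD_N+\overline{\cD_N}\big)+C_\theta\cR .
\end{multline*}
We have $G_0=0$. If $Z^\alpha$ contains an $x$-derivative, then \eqref{comm} and \eqref{q3} bound the pressure term by $\theta\cD_N+C_\theta\cR$. If $Z^\alpha=\partial_t^j$ with $j\ge1$, we write
\[
\int_\Omega\partial_t^jq\,G_\alpha=\ddt\int_\Omega\partial_t^{j-1}q\,G_\alpha-\int_\Omega\partial_t^{j-1}q\,\partial_tG_\alpha .
\]
The first and third lines of \eqref{coef} give
\[
\|G_\alpha\|^2\lesssim\cD_{N-1}+\overline{\cD_{N-1}},\qquad\|\partial_tG_\alpha\|^2\lesssim\beta\big(\cD_N+\overline{\cD_N}\big).
\]
By \eqref{q1} and \eqref{Dlow}, the term under the time derivative is at most $\theta X+C_\theta$ in absolute value. The other term is at most $\theta(\cD_N+\overline{\cD_N})+C_\theta\beta X$.

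We sum over $\alpha$, integrate in time, and use \ref{P1} and \eqref{Gint}. The result is
\[
X(t)\le C_\theta+(C\theta+C_\theta\eps^3)X(t)+C_\theta\int_0^t\beta X .
\]
Choose $\theta$ and then $\eps_1$ small. Since $\int_0^T\beta\lesssim1$, Gr\"onwall's lemma bounds $X(T)$ independently of $T$. The other two bounds follow from \eqref{Dlow} and \eqref{Gint}.
\end{proof}

We call a solution of the delayed or of the original problem on $[0,T]$ \emph{controlled} if it satisfies $\cM_T\le M$ and \eqref{bound}.

\begin{lemma}\label{lem:normal}
For small $\eps$ and $k\le N-4$, controlled solutions satisfy
\begin{equation}\label{H2}
\sum_{|\alpha|\le k}\big(\|Z^\alpha v\|_{H^2}^2+\|Z^\alpha q^\circ\|_{H^1}^2\big)\lesssim\cD_{k+2}+\overline{\cD_{k+2}}+\load,
\end{equation}
and
\begin{equation}\label{bD}
b\lesssim\cD_{K+4}+\overline{\cD_{K+4}}+\cG_{K+2}+\load .
\end{equation}
The functions that occur in $\cM_T$ are bounded and equicontinuous in $(t,x,z)$, uniformly in $\eps$, $\tau$ and $T$.
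\end{lemma}

\begin{proof}
By \eqref{bound}, the coefficients and their derivatives $Z^\alpha$ with $|\alpha|\le N-3$ are bounded in $W^{1,\infty}$. Differentiate \eqref{qcirc} and use \ref{P2}. By induction this bounds $\|Z^\alpha q^\circ\|^2$, for $|\alpha|\le k+1$, by the right side of \eqref{H2}. Applying $Z^\alpha$ to the system \eqref{normal} and using induction once more gives \eqref{H2}.

The remaining claims follow from the embedding $H^1(0,H;H^2(\omega))\subset C^{1/2}([0,H];L^\infty(\omega))$ and the mapping properties of $\cP$. We use \eqref{H2} with $k=K+2$ for \eqref{bD}, and with $k=K+3$ for the equicontinuity.
\end{proof}

\section{The plate limit}

We fix a plate solution as in Theorem \ref{thm:limit}. Let $\cM^0$ be the quantity $\cM$ on the whole of $I$ computed for $(v^0,q^0,\eta e_n)$, with $q^\circ=q^0$. It is finite by assumption. We put $M=\cM^0+3$.

\subsection{The error estimate}
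We use the Kirchhoff--Love displacement with its usual corrector \cite{Ci}:
\[
\xi^a=\Big(-(s-\tfrac12)\nabla\eta,\ \ \eta+\frac{\eps^2\lambda}{2(\lambda+2\mu)}(s-\tfrac12)^2\Delta\eta\Big),\qquad
v^a=v^0+\cP\partial_t(\gamma\xi^a-\eta e_n).
\]
Then $(v^a,\partial_t\xi^a)\in\T$. Both $\gamma\xi^a-\eta e_n$ and $v^a-v^0$ are $O(\eps)$, together with all their derivatives.

\begin{lemma}\label{lem:error}
Let $(v,q,\xi)$ be a controlled solution of the original problem on $[0,T']$, where $T'\le T_1<\infty$. Put $(\hat v,\hat q,\hat\xi)=(v-v^a,q-q^0,\xi-\xi^a)$. Then
\begin{equation}\label{error}
\sup_{[0,T']}\Big(\|\hat v\|^2+m(\partial_t\hat\xi)+\|\hat\xi\|_\V^2+\Big\|\int_0^t\hat q\Big\|^2\Big)+\int_0^{T'}\|\hat v\|_{H^1}^2\le C(T_1)\,\eps^2 .
\end{equation}
Moreover, strong solutions are unique.
\end{lemma}

\begin{proof}
Let $\mathbf t$ be the traction $(\mathbb T\circ Y)\mathbf N$ of the plate solution. If we insert this solution into the fluid integral of \eqref{weak}, with its own coefficients $J^0,\bA^0,\bB^0,\bh^0$, we obtain $\int_\omega\mathbf t\cdot\gamma\psi$. We claim that
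\[
\langle R,\psi\rangle:=m(f_se_n,\psi)-m(\partial_t^2\xi^a,\psi)-a(\xi^a,\psi)-\int_\omega\mathbf t\cdot\gamma\psi
\]
satisfies $\|R\|_{\V^*}+\|\partial_tR\|_{\V^*}\lesssim\eps$.

The stress $\sigma^a=2\mu e^\eps(\xi^a)+\lambda\tr e^\eps(\xi^a)I$ has $\sigma^a_{nn}=0$ and, for $i,j<n$,
\[
\sigma^a_{in}=O(\eps),\qquad\sigma^a_{ij}=-(s-\tfrac12)\Big(2\mu\,\partial_i\partial_j\eta+\frac{2\lambda\mu}{\lambda+2\mu}\Delta\eta\,\delta_{ij}\Big).
\]
We integrate by parts in $x$, then in $s$, and then use \eqref{korn}. Up to errors $O(\eps)\|\psi\|_\V$ this gives
\begin{align*}
a(\xi^a,\psi)&\approx12\kappa\int_\Sigma(s-\tfrac12)\nabla\Delta\eta\cdot\psi'
=6\kappa\int_\Sigma s(1-s)\nabla\Delta\eta\cdot\partial_s\psi'\\
&\approx6\kappa\int_\Sigma s(1-s)\Delta^2\eta\,\psi_n\approx\kappa\int_\omega\Delta^2\eta\,(\gamma\psi)_n .
\end{align*}
Up to errors of the same size, the other three terms of $\langle R,\psi\rangle$ equal $\int_\omega(f_s-\partial_t^2\eta-\mathbf t_n)(\gamma\psi)_n$. The bound for $R$ now follows from \eqref{plate}. The same computation applies to $\partial_tR$.

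The difference $(\hat v,\hat q,\hat\xi)$ solves \eqref{lin} with the coefficients of $(v,q,\xi)$, with this $R$, and with
\begin{gather*}
F_0=J^0\partial_tv^0-J\partial_tv^a+\bh^0-\bh,\qquad F_1=\bA^0\nabla v^0-\bA\nabla v^a+q^0(\bB-\bB^0),\\
G=\bB^0:\nabla v^0-\bB:\nabla v^a .
\end{gather*}
We have $\|\Psi-\Psi^0\|_{H^1}\lesssim\|\hat\xi\|_\V+\eps$ and $\|\partial_t(\Psi-\Psi^0)\|_{H^1}\lesssim\|\hat v\|_{H^1}+\eps$. Therefore
\[
\|F_1\|\lesssim\|\hat\xi\|_\V+\eps,\qquad\|F_0\|+\|\partial_tG\|\lesssim\|\hat\xi\|_\V+\|\hat v\|_{H^1}+\eps .
\]
For large $\Lambda$, the terms containing $\hat\xi$ and $\hat v$ are absorbed in \eqref{linest}. This proves \eqref{error}. For the difference of two strong solutions the same argument applies with $R=0$ and without the terms $\eps$, and it gives uniqueness.
\end{proof}

\subsection{Improvement of the control}

\begin{proposition}\label{prop:improve}
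If $\eps$ is small, then every controlled solution of the original problem on a bounded interval $[0,T']\subset I$ satisfies $\cM_{T'}\le M-1$. The convergence \eqref{unif} holds uniformly over these solutions and intervals.
\end{proposition}

\begin{proof}
\textbf{Bounded times.} Fix $T_1<\infty$ in $I$. By \eqref{error} and \eqref{csmall}, each function occurring in $\cM$ differs from its counterpart for the plate solution by a term that tends to zero in the sense of distributions. By Lemma \ref{lem:normal} and the Arzel\`a--Ascoli theorem, applied on the intervals $[t-1,t]$, the convergence is uniform for $t\le\min(T',T_1)$. Hence
\begin{equation}\label{early}
\cM_{\min(T',T_1)}\le\cM^0+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
This proves the proposition when $I$ is bounded.

\textbf{Large times.} Let $I=[0,\infty)$ and $T'>T_1>t_0+1$, and put $I'=[T_1-1,T']$. We call a quantity \emph{negligible} if it becomes arbitrarily small, uniformly in $T'$, when we choose first $T_1$ large and then $\eps$ small.

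Since $v=\partial_t\Psi$ on $\partial\Omega$, testing \eqref{weak} with $(v,\partial_t\xi)$ gives, for $t\ge t_0$,
\[
\frac12\ddt\Big(\int_\Omega J|v|^2+m(\partial_t\xi)+a(\xi)\Big)+\int_\Omega\bA\nabla v:\nabla v=0 .
\]
The plate solution tends to zero with all its derivatives as $t\to\infty$. By \eqref{error}, $\cE_0(T_1-1)$ is therefore negligible, and so is $\sup_{I'}\cE_0+\int_{I'}\cD_0$. We interpolate in $(t,x)$ with \eqref{bound}, whose constant does not depend on $T_1$. It follows that
\[
\sup_{I'}\big(\cE_{N-1}+\cD_{N-2}\big)+\int_{I'}\cD_{N-1}
\]
is negligible.

Next, repeat Step 3 of the proof of Proposition \ref{prop:main} on $I'$, for $1\le|\alpha|\le K+2$. By \eqref{H2} and \eqref{csmall} we now have $\|r\|_{\V_0^*}^2\lesssim\cD_{K+4}+\eps^4\cG_N$. Lemma \ref{lem:filter} and \eqref{bound} show that $\int_{I'}\cG_{K+2}$ is negligible. By \eqref{bD}, so is $\sup_{I'}b+\int_{I'}b$.

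It remains to control the mean of $g$. By \eqref{trace} we have $g'=O(\eps)$ in $W^{1,\infty}$. The fluid volume is conserved, which means that
\begin{equation}\label{volume}
\int_\omega g_n\det(I+\nabla g')=0 .
\end{equation}
So the mean of $g_n$ is $O(\eps)$ as well. On $I'$, the expression under the supremum in $\cM$ is thus at most one plus a negligible term. At $t=0$ it equals one. Together with \eqref{early}, this shows that $\cM_{T'}$ exceeds $\cM^0$ by at most a negligible amount.

Finally, both solutions are negligible on $I'$ in the norms of \eqref{unif}. With the first part of the proof this gives \eqref{unif}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $\eps$ so small that Propositions \ref{prop:main} and \ref{prop:improve} apply and $C_*<1/\eps$. Let $T_\tau$ be the supremum of the times $T'\in I$ up to which the delayed problem has a solution with $\cM_{T'}\le M$ and $X(T')\le1/\eps$. Up to that time the solution is controlled, by Proposition \ref{prop:main}.

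If $T_\tau<\sup I$, the solution can be continued beyond $T_\tau$, because its coefficients depend only on the past. Since $X(T_\tau)\le C_*<1/\eps$, we must then have $\cM_{T_\tau}=M$.

Suppose that this happens along a sequence $\tau\to0$ with $T_\tau\to T^*<\infty$. By \eqref{bound} and Lemma \ref{lem:normal}, a subsequence converges on every $[0,T']$ with $T'<T^*$. The convergence is weak in the norms of \eqref{bound} and \eqref{H2}, and uniform for the functions occurring in $\cM$. The averages $\bar v$ and $\bar g$ have the same limits as $v$ and $g$. The limit is therefore a controlled strong solution of the original problem.

By Proposition \ref{prop:improve}, the limit has $\cM_{T'}\le M-1$. So the delayed solutions have $\cM_{T'}\le M-\frac12$ for small $\tau$. For $T'$ close to $T^*$, this contradicts $\cM_{T_\tau}=M$ and the equicontinuity in Lemma \ref{lem:normal}. (If $T^*=0$, take $T'=0$.)

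Hence $T_\tau\to\sup I$, and the same compactness argument yields a controlled strong solution on $I$. The uniform bounds are \eqref{bound} and $\partial_z\Psi_n\ge1/M$. Uniqueness and \eqref{rate} follow from Lemma \ref{lem:error}, and \eqref{unif} follows from Proposition \ref{prop:improve}.

If $I=[0,\infty)$, then $b$ is integrable and uniformly continuous, so it tends to zero. With \eqref{volume} this gives the last assertion.
\end{proof}

\section{2D Navier--Stokes equations}\label{sec:beam}

In this section $n=2$, and $(\eta,u,p)$ denotes a solution of the fluid--beam system. We put $h=H+\eta$ and $D=\int_{\Omega_t}|\nabla u|^2$. Subscripts $t,x,z$ denote derivatives.

If $u$ and $\varphi$ are solenoidal and their first components vanish on $\partial\Omega_t$, then $\int\nabla u^\top:\nabla\varphi=0$. Indeed, the integrand is a sum of two Jacobians, each containing one of these components. Since $\int_\omega\eta=0$, the energy identity gives
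\begin{equation}\label{energy}
\sup_t\big(\|u\|+\|h_t\|+\|h\|_{H^2}\big)+\int D\,\mathrm dt\lesssim1 .
\end{equation}
Here and below, constants depend only on the loads, $H$ and $\kappa$, unless stated otherwise.

\subsection{The distance estimate}

\begin{proposition}\label{prop:dist}
There is $d_0>0$ such that every smooth solution, on any interval $[0,T)$, satisfies $h\ge d_0$.
\end{proposition}

We use the test function of \cite{GH}, in which the flux $h_x$ is replaced by the solution of an elliptic problem. An elliptic multiplier was introduced for the undamped beam in \cite{Liu}.

\begin{proof}
Put $S=\int_\omega h^{-1}\ge1/H$ and $Q=\int_0^hu_1\,\mathrm dz$, so that $h_t=-Q_x$. Since $u$ vanishes at the bottom,
\begin{equation}\label{diss}
\|h^{-3/2}Q\|^2+\|h^{-1/2}h_t\|^2+\|u/h\|^2\lesssim D .
\end{equation}
By \eqref{energy}, $h_x$ is bounded in $C^{1/2}$. The inequality $0\le h(x\pm r)\le h(x)\pm rh_x(x)+Cr^{3/2}$ gives
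\begin{equation}\label{third}
|h_x|\lesssim h^{1/3}.
\end{equation}
At a minimum point it also gives $S\gtrsim(\min h)^{-1/3}$ when $\min h\le1$. It therefore suffices to bound $S$.

\textbf{Step 1: the multiplier.} For a large constant $\Lambda$, let $\zeta(t,\cdot)$ be the periodic solution of
\begin{equation}\label{zeta}
\zeta_{xxxx}+\Lambda h^{-3}\rho=0,\qquad\rho:=\zeta-h_x .
\end{equation}
Testing with $\rho$ shows that
\[
\cJ:=\|\zeta_{xx}\|^2+\Lambda\|h^{-3/2}\rho\|^2=\int_\omega h_{xxx}\zeta_{xx}.
\]
Since $\int\zeta=\int\rho$, we have $\|\zeta\|_{W^{1,\infty}}^2\lesssim\cJ$. We claim that, for a suitable $\Lambda$,
\begin{equation}\label{zetab}
\|\zeta\|_{H^1}\lesssim1,\qquad\|\zeta_t\|+\|h^{3/2}\zeta_{txx}\|\lesssim D^{1/2}+\cJ^{1/2}.
\end{equation}

Let $f$ be smooth and put $A=\|h^{3/2}f_{xx}\|$. Integration by parts and \eqref{third} give
\begin{equation}\label{interp}
\|h^{3/4}f_x\|^2+\|h^{1/2}f\|_\infty^2\lesssim A\|f\|+\|f\|^2 .
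\end{equation}
Moreover, $\int h^3f_{xxxx}f=\int f_{xx}(h^3f)_{xx}$ differs from $A^2$ by at most
\[
CA\big(\|h^{1/2}h_xf_x\|+\|h^{-1/2}h_x^2f\|+\|h^{1/2}h_{xx}f\|\big)\le CA\big(A\|f\|+\|f\|^2\big)^{1/2}.
\]
For large $\Lambda$ it follows that
\begin{equation}\label{coerc}
\int_\omega(h^3f_{xxxx}+\Lambda f)f\ge\tfrac12A^2+\tfrac\Lambda2\|f\|^2 .
\end{equation}
Differentiating \eqref{zeta} with $\partial\in\{\partial_x,\partial_t\}$ gives
\begin{equation}\label{dzeta}
h^3(\partial\zeta)_{xxxx}+\Lambda\,\partial\zeta=\Lambda\big(\partial h_x+3\rho\,\partial h/h\big).
\end{equation}

Take $\partial=\partial_x$ and put $y=\|h^{-3/4}\rho\|$. By \eqref{third} we have $\|\rho h_x/h\|\le Cy$. So \eqref{coerc} yields
\[
\Lambda^{-1/2}\|h^{3/2}\zeta_{xxx}\|+\|\zeta_x\|\le C(1+y),
\]
with $C$ independent of $\Lambda$. Testing \eqref{zeta} with $h^{3/2}\rho$, we find
\[
\Lambda y^2=\int_\omega\zeta_{xxx}\big(h^{3/2}\rho_x+\tfrac32h^{1/2}h_x\rho\big)\le C\Lambda^{1/2}(1+y)^2 .
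\]
We fix $\Lambda$ so large that this forces $y\le1$. The first bound in \eqref{zetab} follows.

Now take $\partial=\partial_t$ and test \eqref{dzeta} with $\zeta_t$. Since $h_{tx}=-Q_{xx}$, the right side is bounded by a multiple of
\[
\|h^{-3/2}Q\|\,\|h^{3/2}\zeta_{txx}\|+\|h^{-3/2}\rho\|\,\|h_t\|\,\|h^{1/2}\zeta_t\|_\infty .
\]
Together with \eqref{diss}, \eqref{interp} and \eqref{coerc}, this gives the second bound in \eqref{zetab}.

\textbf{Step 2: weighted bounds.} We claim that
\begin{equation}\label{weights}
\int_\omega\Big(\frac{\zeta_x^2}h+\frac{\zeta^2h_x^2}{h^3}+\frac{\zeta^2h_{xx}^2}h\Big)\lesssim\cJ S .
\end{equation}
For the first term this is clear. Put $W=\int\zeta^4h^{-3}$. Writing one factor $\zeta$ as $h_x+\rho$ and integrating by parts, we get
\[
W=\frac32\int_\omega\frac{\zeta^2\zeta_x}{h^2}+\int_\omega\frac{\zeta^3\rho}{h^3}\lesssim W^{1/2}\big((\cJ S)^{1/2}+\cJ^{1/2}\big).
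\]
So $W\lesssim\cJ S$. As $h_x=\zeta-\rho$, this bounds the second term. For the third term we use \eqref{energy} and
\[
\Big\|\frac{\zeta^2}h\Big\|_\infty\le\int_\omega\Big(\frac{\zeta^2}h+\frac{2|\zeta\zeta_x|}h+\frac{\zeta^2|h_x|}{h^2}\Big)\lesssim\cJ S ,
\]
where the last integrand is estimated by the Cauchy--Schwarz inequality and the second term of \eqref{weights}.

\textbf{Step 3: the test function.} Let $\chi(s)=3s^2-2s^3$, $\Xi=\zeta\,\chi(z/h)$ and $\varphi=(\Xi_z,-\Xi_x)$. Then $\varphi$ is solenoidal, vanishes at the bottom, and equals $-\zeta_xe_2$ on the beam. Testing the coupled system with $(\varphi,-\zeta_x)$ gives
\begin{multline}\label{ident}
\ddt\Big(\int_{\Omega_t}u\cdot\varphi-\int_\omega h_t\zeta_x\Big)+\int_{\Omega_t}\nabla u:\nabla\varphi+\kappa\cJ\\
=\int_{\Omega_t}\big(u\cdot\varphi_t+u\otimes u:\nabla\varphi+\bff\cdot\varphi\big)-\int_\omega\big(h_t\zeta_{tx}+f_s\zeta_x\big).
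\end{multline}
By \eqref{zetab} we have $\|\varphi\|^2\lesssim S$. Hence the expression under the time derivative is $O(S^{1/2})$, and the load terms are $O(\load S^{1/2})$.

Since $\chi'''=-12$, the main part of the viscous term is
\[
\int_{\Omega_t}\partial_zu_1\,\Xi_{zz}=12\int_\omega\frac{Q\zeta}{h^3}=6\,\ddt S+12\int_\omega\frac{Q\rho}{h^3}.
\]
The last integral is $O\big((D\cJ)^{1/2}\big)$. The rest of the viscous term is at most $CD^{1/2}(\|\Xi_{xz}\|+\|\Xi_{xx}\|)$. By \eqref{weights} this is $O\big((D\cJ S)^{1/2}\big)$.

For the inertial terms we integrate by parts:
\[
\int_\omega h_t\zeta_{tx}=\int_\omega Q\zeta_{txx},\qquad
\int_{\Omega_t}u\cdot\varphi_t=\int_{\Omega_t}(\partial_xu_2-\partial_zu_1)\,\Xi_t+\int_\omega h_th_x\zeta_t .
\]
We have $\|\Xi_t\|\lesssim\|\zeta_t\|+\|h^{-1/2}h_t\|$. By \eqref{diss} and \eqref{zetab}, both expressions are $O\big(D+(D\cJ)^{1/2}\big)$.

Finally,
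\[
|u\otimes u:\nabla\varphi|\lesssim|u|^2\Big(\frac{|\zeta|}{h^2}+\frac{|\zeta_x|}h\Big)+|u_1u_2|\Big(|\zeta_{xx}|+\frac{|\zeta h_{xx}|}h\Big).
\]
The extension of $u_1$ by zero belongs to $H^1$, so $\|u_1\|_{L^\infty_xL^2_z}^2\lesssim D$. With \eqref{energy} and \eqref{diss}, the convective term is also $O\big(D+(D\cJ)^{1/2}\big)$.

We insert these bounds into \eqref{ident} and absorb $\cJ$. This gives
\[
\ddt(6S+B)\lesssim(D+\load)\,S\qquad\text{with }|B|\lesssim S^{1/2}.
\]
The coefficient $D+\load$ is integrable on $[0,\infty)$. Gr\"onwall's lemma therefore bounds $S$ independently of $T$.
\end{proof}

\subsection{Regularity for all times}\label{sec:reg}

\begin{proposition}\label{prop:reg}
Let $0<d<H$. There are $T\in(0,\infty]$ and a smooth solution on $[0,T)$ with $h\ge d$. Either $T<\infty$ and $\inf h=d$, or $T=\infty$ and the solution is decaying.
\end{proposition}

\begin{proof}
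Constants may now depend on $d$.

\textbf{Step 1: a formulation without pressure.} We use the map $\Theta(x,s)=(x,sh)$ on $\Sigma$ and the Piola transform
\[
u\circ\Theta=Pw,\qquad P=\begin{pmatrix}1/h&0\\sh_x/h&1\end{pmatrix}.
\]
The constraints become linear. They state that $w$ belongs to
\[
\mathscr W=\{w\in H^1(\Sigma;\R^2):\ \Div w=0,\ w|_{s=0}=0,\ w_1|_{s=1}=0\}
\]
and that $\eta_t=\Gamma w:=w_2|_{s=1}$. Put $\mathbf M=hP^\top P$ and $\tilde w=w-s\eta_te_2$, and let $\bA$ be computed from $\Theta$. For smooth $\varphi\in\mathscr W$ the equations read
\begin{multline}\label{piola}
\int_\Sigma\mathbf Mw_t\cdot\varphi+hP_tw\cdot P\varphi+\nabla(Pw)\tilde w\cdot P\varphi+\bA\nabla(Pw):\nabla(P\varphi)\\
+\int_\omega\eta_{tt}\,\Gamma\varphi+\kappa\,\eta_{xx}(\Gamma\varphi)_{xx}=\int_\Sigma h\,\bff\circ\Theta\cdot P\varphi+\int_\omega f_s\,\Gamma\varphi .
\end{multline}
Let $\mathscr W_j\subset\mathscr W$ consist of the fields whose stream function is a trigonometric polynomial in $x$ and a polynomial in $s$, both of degree at most $j$. This space is invariant under $\partial_x$. The Galerkin system for \eqref{piola} in $\mathscr W_j$ is an ODE. Testing it with $w$ gives the exact energy identity, and hence \eqref{energy}. We solve it up to the first time $T_j\le\infty$ at which $\min h=d$, and omit the index $j$ on the solution.

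\textbf{Step 2: all derivatives in $t$ and $x$.} Put $w_\alpha=Z^\alpha w$ and
\[
E_\alpha=1+\|w_\alpha\|^2+\|Z^\alpha\eta_t\|^2+\|Z^\alpha\eta\|_{H^2}^2,\qquad D_\alpha=\|w_\alpha\|_{H^1}^2 .
\]
We claim that
\begin{equation}\label{allalpha}
\sup_{[0,T_j)}E_\alpha+\int_0^{T_j}D_\alpha\le C_\alpha ,
\end{equation}
with $C_\alpha$ independent of $j$. We order the multi-indices first by the number of $x$-derivatives and then by the number of $t$-derivatives, and argue by induction. The case $\alpha=0$ is \eqref{energy}. For $\alpha\ne0$, let $\beta$ be the sum of $\load$, $D_0$, and the finitely many earlier $D_{\alpha'}$ that occur below. Then $\beta$ is integrable.

Let $\|\cdot\|_*$ denote the norm of $L^\infty_xL^2_s$. We have
\[
\|w\|_*^2+\|w\|_{L^4}^2\lesssim\|w\|\,\|w\|_{H^1},\qquad\|\Gamma w\|_{L^4}^2\lesssim\|\Gamma w\|\,\|w\|_{H^1}.
\]
The coefficients $h,P,P^{-1},\mathbf M,\bA$ are polynomials in $s$ whose entries are smooth functions of $(h,h_x)$. We measure them in the algebra $H^1(\omega)$. Its elements act boundedly on $L^2(\Sigma)$, $L^4(\Sigma)$ and $H^1(\Sigma)$. When at most $Z^\alpha$ is distributed over such coefficients, the product of their norms is $O(E_\alpha^{1/2})$.

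The time derivative of a coefficient has the form $\bF_1\eta_t+\bF_2\eta_{tx}$. For $f=f(x)$, an integration by parts in $x$ gives
\begin{equation}\label{parts}
\Big|\int_\Sigma(\bF_1f+\bF_2f_x)w\cdot\varphi\Big|\lesssim\|(\bF_1,\bF_2)\|_{H^1}\|f\|\big(\|w\|_*\|\varphi\|_{H^1}+\|w\|_{H^1}\|\varphi\|_*\big).
\end{equation}

Apply $Z^\alpha$ to \eqref{piola} and test with $w_\alpha\in\mathscr W_j$. The leading terms give the time derivative of
\[
\frac12\int_\Sigma\mathbf Mw_\alpha\cdot w_\alpha+\frac12\int_\omega|Z^\alpha\eta_t|^2+\kappa|Z^\alpha\eta_{xx}|^2
\]
and a dissipation that is at least $cD_\alpha$. The remaining terms are bounded as follows.
\begin{itemize}
\item \emph{Viscous commutators and loads.} These are $O\big((\beta E_\alpha D_\alpha)^{1/2}\big)$.
\item \emph{Mass commutators.} They have the form $\int Z^{\alpha'}\mathbf M\,\partial_tw_{\alpha-\alpha'}\cdot w_\alpha$ with $\alpha'\ne0$. Unless $Z^{\alpha'}=\partial_t$, the factor $\partial_tw_{\alpha-\alpha'}$ has an earlier index, and the term is $O\big((\beta E_\alpha D_\alpha)^{1/2}\big)$. The term $\int\mathbf M_tw_\alpha\cdot w_\alpha$, which also arises from the leading part, is estimated by \eqref{parts}. Since $\|\eta_t\|^4\lesssim D_0$, it is $O\big((D_0E_\alpha)^{1/4}D_\alpha^{3/4}\big)$.
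\item \emph{The term with $P_t$.} We use \eqref{parts}. If all derivatives fall on $w$, we obtain the previous bound. If they all fall on $\eta_t$, we obtain $(D_0E_\alpha D_\alpha)^{1/2}$. In the other cases we obtain $(\beta E_\alpha D_\alpha)^{1/2}$.
\item \emph{Convection.} We use H\"older's inequality with exponents $2,4,4$. If all derivatives fall on $w$ in $\nabla(Pw)$, we obtain $(D_0E_\alpha)^{1/4}D_\alpha^{3/4}$. If they all fall on $\tilde w$, we obtain $(D_0E_\alpha D_\alpha)^{1/2}$. In the other cases we obtain $(\beta E_\alpha)^{3/4}D_\alpha^{1/4}$.
\end{itemize}
Each of these terms is at most $\theta D_\alpha+C_\theta\beta E_\alpha$. Gr\"onwall's lemma proves \eqref{allalpha}.

\textbf{Step 3: the limit.} Along a subsequence we have $T_j\to T$, and the Galerkin solutions converge on $[0,T)$ to a solution of \eqref{piola} that satisfies \eqref{allalpha}. All derivatives of $\eta$ are bounded. In particular, $T>0$, and $\inf h=d$ if $T<\infty$.

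The fluid domain is uniformly smooth. We recover the pressure by de Rham's theorem and fix its spatial constant by \eqref{plate}. We then differentiate the Stokes system in time and apply the classical estimates for its Dirichlet problem. By induction, every Sobolev norm of every time derivative of $u\circ\Theta$ and $\nabla(p\circ\Theta)$ is bounded by a multiple of $\load$ plus finitely many $D_\alpha^{1/2}$. By \eqref{allalpha}, these bounds lie in $L^2\cap L^\infty(0,T)$.

Integrating \eqref{plate} over $\omega$ and using $\int_\omega\eta=0$ gives the same bounds for the mean of the pressure. Equation \eqref{plate} then gives them for $\eta_{xxxx}$, and hence for $\eta$. So the solution is smooth, and it is decaying if $T=\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:2D}]
Apply Proposition \ref{prop:reg} with $d<\min(d_0,H)$. Proposition \ref{prop:dist} excludes the first alternative, so there is a decaying plate solution. Theorem \ref{thm:limit} gives the remaining assertions.
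\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} M. Boulakia, S. Guerrero, T. Takahashi, \emph{Well-posedness for the coupling between a viscous incompressible fluid and an elastic structure}, Nonlinearity 32 (2019).

\bibitem{BMSS} D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, \emph{Well-posedness theorems in fluid-structure interaction: perfectly elastic shells}, arXiv:2605.14357.

\bibitem{BM} M. Bukal, B. Muha, \emph{Rigorous derivation of a linear sixth-order thin-film equation as a reduced model for thin fluid--thin structure interaction problems}, Appl. Math. Optim. 84 (2021).

\bibitem{Ci} P. G. Ciarlet, \emph{Mathematical Elasticity, Vol. II: Theory of Plates}, North-Holland, 1997.

\bibitem{Co} D. Coutand, \emph{Global existence and convergence near equilibrium for the moving interface problem between Navier--Stokes and the linear wave equation}, arXiv:2409.20468.

\bibitem{CS1} D. Coutand, S. Shkoller, \emph{Motion of an elastic solid inside an incompressible viscous fluid}, Arch. Ration. Mech. Anal. 176 (2005).

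\bibitem{CS2} D. Coutand, S. Shkoller, \emph{The interaction between quasilinear elastodynamics and the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 179 (2006).

\bibitem{DL} K. Disser, M. Luckas, \emph{Global existence and convergence to pressure waves in nonlinear fluid-structure interaction}, arXiv:2209.10982.

\bibitem{Gr} C. Grandmont, \emph{Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate}, SIAM J. Math. Anal. 40 (2008).

\bibitem{GH} C. Grandmont, M. Hillairet, \emph{Existence of global strong solutions to a beam--fluid interaction system}, Arch. Ration. Mech. Anal. 220 (2016).

\bibitem{IKLT} M. Ignatova, I. Kukavica, I. Lasiecka, A. Tuffaha, \emph{Small data global existence for a fluid-structure model}, Nonlinearity 30 (2017).

\bibitem{KO} I. Kukavica, W. S. O\.za\'nski, \emph{Global well-posedness and exponential decay for a fluid-structure model with small data}, arXiv:2110.15284.

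\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005).

\bibitem{LR} D. Lengeler, M. R\r{u}\v{z}i\v{c}ka, \emph{Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell}, Arch. Ration. Mech. Anal. 211 (2014).

\bibitem{Liu} Y. Liu, \emph{Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam}, arXiv:2610.22090.

\bibitem{MR} N. Masmoudi, F. Rousset, \emph{Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem{PS} G. Panasenko, R. Stavre, \emph{Asymptotic analysis of a viscous fluid--thin plate interaction: periodic flow}, Math. Models Methods Appl. Sci. 24 (2014).

\bibitem{SS} S. Schwarzacher, P. Su, \emph{Existence of strong solutions for a perfect elastic beam interacting with Navier--Stokes equations}, arXiv:2308.04253.

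\end{thebibliography}

\end{document}
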